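\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\vspace{0.2cm}}

\begin{document}
\title{A short proof for the Tur\'an number of the odd-ballooning of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,F)$ is the largest size of a graph of order $n$ with no copy of $F$. An odd-ballooning of a graph is formed by extending each of its edges to an odd cycle, using separate new vertices for each cycle. Peng and Xia determined the Tur\'an number of the odd-balloonings of $K_{s,t}$ whose cycles have length at least five. We give a short proof of their theorem. It quotes only the Erd\H{o}s--Simonovits stability theorem and the bound $e\le\nu(\Delta+1)$, and it produces all extremal graphs whenever $2\le s\le t$ and $t\ge3$.
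\end{abstract}

\section{Introduction}
A graph is {\it $F$-free} if none of its subgraphs is isomorphic to $F$. The largest number of edges of an $F$-free graph on $n$ vertices is the {\it Tur\'an number} $\ex(n,F)$, and the $F$-free graphs attaining it are called {\it extremal}. By the theorems of Mantel and Tur\'an \cite{Turan}, the only extremal graph for $K_{r+1}$ is the complete $r$-partite graph $T_r(n)$ with classes as equal as possible. The Erd\H{o}s--Stone--Simonovits theorem \cite{ES,ES1} shows that $\ex(n,F)=n^2/4+o(n^2)$ for every $F$ of chromatic number three, so for these graphs the question is to find the lower order terms.

Often an extremal graph arises by placing a small graph inside one class of $T_2(n)$, and the small graph is restricted through its matching number $\nu$ and its maximum degree $\Delta$. The basic estimate is the following. It also follows from Vizing's theorem, which splits the edges into $\Delta+1$ matchings.

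\begin{theorem}[Chv\'atal--Hanson \cite{CH}]\label{CH}
Every graph $G$ satisfies $e(G)\le\nu(G)(\Delta(G)+1)$.
\end{theorem}

The standard example is the graph $F_q$ made of $q$ triangles with one common vertex.

\begin{theorem}[Erd\H{o}s--F\"uredi--Gould--Gunderson \cite{EFGG}]
If $n\ge50q^2$, then $\ex(n,F_q)-\lfloor n^2/4\rfloor$ equals $q^2-q$ for odd $q$ and $q^2-3q/2$ for even $q$.
\end{theorem}

An {\it odd-ballooning} of a graph $K$ is obtained by extending every edge of $K$ to an odd cycle whose other vertices are new and belong to that cycle alone. The lengths may differ from edge to edge. We call $K$ the {\it skeleton} and these cycles the {\it balloons}. Thus $F_q$ is an odd-ballooning of a star. Stars with longer balloons were treated by Hou, Qiu and Liu \cite{HQL,HQL1} and by Yuan \cite{Yuan}, paths and cycles by Zhu, Kang and Shan \cite{ZKS}, and trees, under a restriction on the triangles, by Zhu and Chen \cite{ZC}. Zhai and Yuan \cite{ZY} gave bounds for general bipartite skeletons. Yan \cite{Yan} settled $K_{2,3}$ with balloons of length five, and Peng and Xia \cite{PX} settled all larger complete bipartite skeletons with balloons of length at least five. Our purpose is to give a simpler proof of this last result.

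We first describe the extremal graphs. Write $\otimes$ for the join, and let $H$ be $K_{t-1,t-1}$ with $t-2$ disjoint edges deleted, so that $e(H)=t^2-3t+3$. Placing $H$ in one class of the $T_2(n-s+1)$ in $K_{s-1}\otimes T_2(n-s+1)$ gives a graph $G_{s,t}$. For $t=3$, placing a triangle there instead gives $G'_{s,3}$. Placing a $4$-cycle in one class of the $T_2(n-2)$ in $\overline K_2\otimes T_2(n-2)$ gives $G''_{3,3}$. If the two classes differ in size, either may be used, and each symbol stands for both choices.

\begin{theorem}\label{main}
Let $2\le s\le t$ and $t\ge3$, and let $F_{s,t}$ be an odd-ballooning of $K_{s,t}$ with all balloons of length at least five. For all sufficiently large $n$,
\[
\ex(n,F_{s,t})=\left\lfloor\frac{(n-s+1)^2}{4}\right\rfloor+(s-1)(n-s+1)+\binom{s-1}{2}+t^2-3t+3 .
\]
The extremal graphs are exactly $G_{s,t}$, together with $G'_{s,3}$ if $t=3$, and $G''_{3,3}$ if $s=t=3$.
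\end{theorem}

Peng and Xia \cite{PX} proved the formula for $(s,t)\neq(2,3)$, the uniqueness of $G_{s,t}$ for $t\ge4$, and the extremality of $G_{3,3}$ and $G'_{3,3}$. The graph $G''_{3,3}$ and the full list for $s=t=3$ are due to Zhang \cite{Zhang}, who combines a general structure theorem with the arguments of \cite{PX}.

The proof in \cite{PX} obtains the lower bound by an induction with a case analysis. For the upper bound it applies the theorem of Simonovits \cite{S2} on symmetric extremal graphs and then works through fifteen claims, with cases according to matching numbers, degrees and the size of $t$. Here the lower bound comes from one observation about sets meeting all balloons. For the upper bound, ordinary stability replaces symmetric subgraphs, and most of the cases disappear because we find two adjacent vertices whose neighborhoods each cover all edges inside the classes.

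Several ingredients are not new. The partition in Section 3.2 is the usual one in stability arguments. The restriction on a star and a matching in Claim \ref{local}, and the trade of edges inside the classes against non-edges between them in Claim \ref{degree}, go back to \cite{EFGG,HQL} and appear in other forms in \cite{PX}. A count like that in Lemma \ref{hit} is used for odd prisms in \cite{CFZ}.

For a vertex set $X$, we write $e(X)$ for the number of edges inside $X$. A {\it cover} of a graph is a set of vertices meeting every edge. The two parts of a complete bipartite graph are its {\it sides}. From now on $F=F_{s,t}$ is fixed, $f=|V(F)|$, and asymptotic notation refers to $n\to\infty$. Note that $f\ge s+t+3st$.

Section 2 contains the stability theorem and two lemmas. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}
Deleting one side of the skeleton from $F$ leaves a forest, so $\chi(F)=3$ and the following classical theorem applies.

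\begin{theorem}[Erd\H{o}s--Simonovits \cite{E67,E68,S1}]\label{stab}
Let $G$ be an extremal graph of order $n$ for a fixed graph of chromatic number three. Then $G$ has minimum degree at least $n/2-o(n)$, and it can be made bipartite by deleting $o(n^2)$ edges.
\end{theorem}

The first lemma will show that our constructions are $F$-free.

\begin{lemma}\label{hit}
A set $Z$ of at most $s+t-2$ vertices that meets every balloon of $F$ contains a side of the skeleton.
\end{lemma}
\begin{proof}
Suppose that $Z$ omits $a\ge1$ vertices of one side and $b\ge1$ vertices of the other. Each of the $ab$ balloons on the edges between these vertices has its own new vertex in $Z$. Hence $|Z|\ge s+t-a-b+ab\ge s+t-1$, a contradiction.
\end{proof}

The second lemma will supply every copy of $F$ that we need.

\begin{lemma}\label{embed}
Let $V(G)=W\cup V_1\cup V_2$ be a partition such that, for $i=1,2$, each vertex of $W$ has at least $f$ neighbors in $V_i$, and any set of at most $f$ vertices of $V_i$ has at least $f$ common neighbors in $V_{3-i}$. Let $K$ be a copy of $K_{s,t}$ in $G$. Suppose that each edge of $K$ between $V_1$ and $V_2$ extends to a path of three edges whose ends are both in $V_1$ or both in $V_2$, and that the added vertices are all distinct and outside $K$. Then $F\subset G$.
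\end{lemma}
\begin{proof}
We build $F$ on the skeleton $K$ one vertex at a time. Until it is complete, every set of $f$ vertices contains an unused one. If an edge $ab$ of $K$ does not join $V_1$ to $V_2$, then for some $i$ both $a$ and $b$ have at least $f$ neighbors in $V_i$, so we can extend $ab$ to a path $xaby$ with unused $x,y\in V_i$.

Now each edge of $K$ has a path of three edges with ends $x,y$ in the same class. To close it to a balloon of odd length $\ell\ge5$, take $\ell-5$ steps from $x$ through unused vertices, alternating between $V_1$ and $V_2$. The vertex reached is in the class of $y$, and we join it to $y$ through an unused common neighbor.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Proof of the lower bound}
Each graph $G$ listed in Theorem \ref{main} has the stated number of edges. Suppose that it contains $F$. Let $W$ be the set of $s-1$ vertices outside $T_2(n-s+1)$, and let $\Gamma$ be the graph placed in one class. If $X$ is a cover of $\Gamma$ of size $t-1$, then $G-(W\cup X)$ is bipartite. So $W\cup X$ meets every balloon, and by Lemma \ref{hit} it contains a side of the skeleton. The set $W$ alone is too small to contain a side.

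If $\Gamma$ is $H$ or a $4$-cycle, apply this to its two color classes $X$ and $Y$. The sides can then be named so that $A\subset W\cup X$ and $B\subset W\cup Y$. In $G_{s,t}$, the set $A\cup B$ omits only $t-3$ vertices of $W\cup X\cup Y$. It therefore contains both ends of one of the $t-2$ deleted edges, one in $A$ and the other in $B$. In $G''_{3,3}$, each of $A$ and $B$ contains one of the two non-adjacent vertices of $W$. Both conclusions are impossible, as $A$ is completely joined to $B$.

If $\Gamma$ is a triangle, apply the observation to its three covers of size two. No vertex lies in all three covers, so no single side serves for all of them. Hence both sides lie in $W\cup V(\Gamma)$, which has only $s+2<s+t$ vertices. Thus all the listed graphs are $F$-free. \hfill$\square$

\subsection{Proof of the upper bound}
Let $G$ be any extremal graph for $F$, with $n$ large, and let $U_1\cup U_2$ be a partition of $V(G)$ with the most crossing edges. Theorem \ref{stab} gives $e(U_1)+e(U_2)=o(n^2)$, and since $e(G)\ge\lfloor n^2/4\rfloor$, we have $|U_i|=n/2+o(n)$. Put $\varepsilon=1/(100f)$. Let $W$ consist of the vertices with at least $\varepsilon n$ neighbors in their own part, and let $V_i=U_i\setminus W$. Then $|W|=o(n)$.

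By the maximality of the cut, each vertex of $W$ has at least $\varepsilon n-o(n)$ neighbors in each $V_i$. By the bound on the minimum degree, each vertex of $V_i$ has at most $2\varepsilon n$ non-neighbors in $V_{3-i}$, so any $f$ of them have at least $n/3$ common neighbors there. Hence Lemma \ref{embed} applies. In particular,
\begin{equation}\label{noK}
\text{every copy of $K_{s,t}$ in $G$ has an edge between $V_1$ and $V_2$.}
\end{equation}
Let $\Gamma=G[V_1]\cup G[V_2]$. We ignore isolated vertices when naming its isomorphism type.

\begin{claim}\label{W}
$e(\Gamma)\le n/50$ and $|W|=s-1$.
\end{claim}
\begin{proof}
Suppose that $V_i$ contains a matching of $st$ edges. Choose a set $A$ of $s$ further vertices of $V_i$, and a set $B\subset V_{3-i}$ of $t$ common neighbors of all these $2st+s$ vertices. Give each pair $a\in A$, $b\in B$ its own matching edge $xy$. The paths $abxy$ yield $F$ by Lemma \ref{embed}. So each $G[V_i]$ has a cover of size less than $2st$, and $e(\Gamma)\le4st\varepsilon n\le n/50$.

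By \eqref{noK}, any $s$ vertices of $W$ have fewer than $t$ common neighbors. So if $S\subset W$ and $|S|\le2s$, then only $O(1)$ vertices have $s$ or more neighbors in $S$, and the degrees in $S$ sum to at most $(s-1)n+O(1)$. The bound on the minimum degree now excludes $|S|=2s$. Thus $|W|<2s$, and taking $S=W$ gives
\begin{align*}
e(G)&\le\frac{(n-|W|)^2}{4}+\min\{|W|,s-1\}\,n+\frac n{50}+O(1)\\
&=\frac{n^2}4+\frac{(s-1)n}2-\bigl||W|-(s-1)\bigr|\,\frac n2+\frac n{50}+O(1).
\end{align*}
The lower bound is $n^2/4+(s-1)n/2+O(1)$, so $|W|=s-1$.
\end{proof}

Put $k=t-1\ge2$. Call a non-adjacent pair of vertices {\it missing} unless it lies inside $V_1$ or inside $V_2$, and let $m$ be the number of missing pairs. Then
\begin{equation}\label{count}
e(G)=|V_1||V_2|+(s-1)(n-s+1)+\binom{s-1}2+e(\Gamma)-m,
\end{equation}
and comparison with the lower bound gives
\begin{equation}\label{excess}
e(\Gamma)-m\ge t^2-3t+3=k^2-k+1.
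\end{equation}
From here on, $N(v)$ and $d(v)$ denote the neighborhood and degree of $v$ {\it in $\Gamma$}. For $v\in V_i$, let $\overline d(v)$ be the number of its non-neighbors in $V_{3-i}$.

\begin{claim}\label{local}
Let $v\in V_i$, and let $M$ be a matching in $\Gamma-N(v)$ such that each edge of $M$ inside $V_{3-i}$ has an end adjacent to $v$ in $G$. Then $d(v)+|M|\le k$. Moreover, $\Delta(\Gamma)\le k$ and $\nu(\Gamma)\le k$.
\end{claim}
\begin{proof}
Call a vertex of $V_1\cup V_2$ {\it clean} if it lies in no edge of $\Gamma$ and in no missing pair. Since $m<e(\Gamma)\le n/50$, each class has at least $n/3$ clean vertices.

Suppose that $v\in V_1$ and $d(v)+|M|\ge t$. A set $B$ of $t$ clean vertices of $V_2$ forms a $K_{s,t}$ with $W\cup\{v\}$. Give each $b\in B$ its own edge, taken from $M$ or from the edges of $\Gamma$ at $v$, and extend $vb$ to the path
\begin{itemize}
\item $xvby$, if the given edge is $vx$, where $y$ is an unused clean vertex of $V_1$;
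\item $vbxy$, if the given edge is $xy\in M$ and lies in $V_1$;
\item $bvxy$, if the given edge is $xy\in M$ and lies in $V_2$, with $x$ adjacent to $v$.
\end{itemize}
Lemma \ref{embed} yields $F$, a contradiction. For the last two assertions, take $M$ empty or $v$ clean, respectively.
\end{proof}

\begin{claim}\label{degree}
Some vertex $v$ has $d(v)=k$ and $\overline d(v)\le3$.
\end{claim}
\begin{proof}
Suppose not. For each vertex $v$, mark $\min\{d(v),\lfloor\overline d(v)/2\rfloor\}$ edges of $\Gamma$ at $v$. Delete all marked edges to obtain $\Gamma'$. At most $m$ edges are deleted, so $e(\Gamma')\ge k^2-k+1$ by \eqref{excess}. As $\nu(\Gamma')\le k$, Theorem \ref{CH} gives $\Delta(\Gamma')\ge k-1$.

Let $v$ be any vertex of degree at least $k-1$ in $\Gamma'$. Then $d(v)-\lfloor\overline d(v)/2\rfloor\ge k-1$, so our supposition forces $d(v)=k-1$ and $\overline d(v)\le1$. In particular, $\Delta(\Gamma')=k-1$ and no edge at $v$ was deleted. At most $(k-1)^2$ edges of $\Gamma'$ meet $N(v)$, so $\Gamma'-N(v)$ has at least $k$ edges. Since $\overline d(v)\le1$, Claim \ref{local} shows that no two of these are disjoint. They are too many to form a star, so they form a triangle.

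This requires $k\le3$ and $k-1\ge2$. Hence $k=3$, and the triangle is a component of $\Gamma'$. Applying the previous paragraph to one of its vertices shows that the remaining edges also form a triangle. Then $e(\Gamma')=6<k^2-k+1$, a contradiction.
\end{proof}

Fix a vertex $v$ as in Claim \ref{degree}, and assume that $v\in V_1$.

\begin{claim}\label{two}
The set $V_2$ is independent, and some $u\in N(v)$ has $d(u)=k$. For every $x$ with $d(x)=k$, the set $N(x)$ is a cover of $\Gamma$.
\end{claim}
\begin{proof}
Let $j$ vertices of $N(v)$ have degree $k$, and let $p$ vertices of $V_2$ be non-isolated in $\Gamma$. If $x\in V_1$ and $d(x)=k$, then Claim \ref{local}, with $M$ a single edge, shows that $N(x)$ covers $G[V_1]$ and that $x$ is adjacent to none of these $p$ vertices. Therefore $e(V_1)\le k(k-1)+j$ and $m\ge(j+1)p$. Also $p\le\overline d(v)\le3$, so $e(V_2)\le p$. Together these give
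\[
e(\Gamma)-m\le k^2-k+j(1-p).
\]
By \eqref{excess}, we have $p=0$ and $j\ge1$, and all three assertions follow.
\end{proof}

Put $X=N(v)$ and $Y=N(u)$. These are two covers of $\Gamma$ of size $k$, both contained in $V_1$. It remains to consider whether they meet.

\begin{claim}\label{meet}
If $X\cap Y\ne\emptyset$, then $t=3$, $m=0$ and $\Gamma$ is a triangle.
\end{claim}
\begin{proof}
Let $C=X\cap Y$ and $c=|C|$. Since $u\in X\setminus Y$, we have $1\le c\le k-1$. An edge of $\Gamma$ avoiding $C$ must join $X\setminus C$ to $Y\setminus C$, so
\[
e(\Gamma)\le ck+(k-c)^2=k^2-c(k-c)\le k^2-k+1.
\]
By \eqref{excess}, equality holds and $m=0$. Thus $C$ is an independent set of vertices of degree $k$, and $X\setminus C$ is completely joined to $Y\setminus C$. Furthermore, $\Gamma$ contains no $K_{2,k}$. Otherwise, adding one vertex of $W$ to its side of size $k$ and the other $s-2$ to the opposite side would contradict \eqref{noK}.

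Take $z\in C$. Since $N(z)$ is a cover, a second vertex of $C$ would have neighborhood $N(z)$ and give a $K_{2,k}$. So $C=\{z\}$. The cover $N(z)$ contains $X\setminus C$ or $Y\setminus C$, say the former, and then $X\setminus C$ and $Y$ form a $K_{k-1,k}$. Hence $k=2$, and the three edges of $\Gamma$ form the triangle $uvz$.
\end{proof}

\begin{claim}\label{disjoint}
If $X\cap Y=\emptyset$, then either $m=0$ and $\Gamma=H$, or $s=t=3$, the only missing pair is $W$, and $\Gamma$ is a $4$-cycle.
\end{claim}
\begin{proof}
Every edge of $\Gamma$ now joins $X$ to $Y$. Let $Q$ consist of the missing pairs and the non-adjacent pairs between $X$ and $Y$. By \eqref{excess},
\[
|Q|=m+k^2-e(\Gamma)\le k-1.
\]
For $w\in W$, put $X'=X\cup\{w\}$ and $Y'=(Y\cup W)\setminus\{w\}$, so that $|X'|=t$ and $|Y'|=k+s-2$. By \eqref{noK}, at most $s-1$ vertices of $Y'$ are adjacent to all of $X'$. So at least $k-1$ vertices of $Y'$ form a pair of $Q$ with a vertex of $X'$. It follows that $|Q|=k-1$, that every pair of $Q$ joins $X'$ to $Y'$, and that no two pairs share an end in $Y'$.

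This holds for every $w\in W$, and also with $X$ and $Y$ interchanged. Hence the pairs of $Q$ between $X$ and $Y$ are disjoint, and all missing pairs lie in $X\cup Y\cup W$. No missing pair joins a vertex $w\in W$ to $X$, since it would lie inside $X'$, and likewise none joins $W$ to $Y$. A missing pair inside $W$ contains every $w\in W$, since otherwise it would lie inside $Y'$. So the only possible missing pair is $W$ itself.

If $m=0$, then $\Gamma=H$. Otherwise $s=3$, $m=1$, and $\Gamma$ is $K_{k,k}$ with $k-2$ disjoint edges deleted. If $k\ge3$, take the two vertices of $Y$ that are adjacent to all of $X$, and any third vertex of $Y$. They have $(k-1)+2=t$ common neighbors in $X\cup W$, contrary to \eqref{noK}. Hence $k=2$ and $\Gamma$ is a $4$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each outcome of Claims \ref{meet} and \ref{disjoint}, we have $e(\Gamma)-m=t^2-3t+3$. As $|V_1|+|V_2|=n-s+1$, equation \eqref{count} shows that $e(G)$ is at most the stated value. By the lower bound, equality holds, so $|V_1|$ and $|V_2|$ differ by at most one. The three outcomes then say that $G$ is $G'_{s,3}$, $G_{s,t}$ or $G''_{3,3}$, respectively. Conversely, these graphs are extremal by Section 3.1.
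\end{proof}

\end{document}
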